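\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\ve}{\varepsilon}

\title{An Optimal Market Maker for\\ Networked Cournot Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Cournot firms that are paid local prices and rely on a market maker to move their output over a constrained network. We determine the largest fraction of the optimal welfare that a market maker can guarantee. For every convex network, we construct a market maker that uses no information about costs, respects the network constraints whatever the firms do, and induces a game with a pure Nash equilibrium. Every equilibrium meets the worst-case efficiency bound of a single isolated Cournot market. For linear demands, this bound is $2/3$. It cannot be improved on any network, even with knowledge of the costs. The market maker holds some capacity in reserve and announces, together with its flows, how it will replace output that a firm withholds. Some such response is necessary: if flows do not react to output, no payoff function for the market maker guarantees any positive fraction. Our design can be run without a deficit on networks with symmetric limits. With linear demands, its equilibria solve a convex program and are nearly efficient when no firm is pivotal.
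\end{abstract}

\section{Introduction}

Electricity and natural gas are produced and consumed at many locations, and the network between these locations is run by a third party. This operator, or market maker, does not own the firms and need not know their costs. It only decides what is transported. Yet that decision determines the local prices, and hence how much each firm gains by withholding output.

\subsection*{Market makers and efficiency}

Cai, Bose, and Wierman \cite{CBW} asked how such a market maker should be designed. In their model, firms choose quantities while the market maker simultaneously chooses flows, and the designer picks the market maker's payoff from a three-parameter family. They showed that social welfare is not the best payoff in this family. They also found that tuning the parameters can leave an unbounded efficiency loss, and suggested that richer designs might do much better.

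Later results have been discouraging. With a welfare-maximizing market maker, the loss is unbounded in the simultaneous game, and pure equilibria may fail to exist when the market maker moves last \cite{XCBW}. For platforms that control the allocation of supply, the loss is unbounded over a large family of allocation rules \cite{Pang}. In contrast, an isolated Cournot market with linear demand always achieves $2/3$ of the optimal welfare \cite{JT}. This leaves a basic question. Is the large loss inherent to constrained transport, or can a well-designed market maker remove it?

\subsection*{Contributions of this paper.}

\emph{We show that, with the right market maker, the network has no effect on worst-case efficiency.}

Our first contribution is a design (Section \ref{sec:design}). We keep the firms' strategies, the local prices, and the simultaneous timing of \cite{CBW}, and enlarge the market maker's action. It announces a plan for production and flows, and a fixed rule adjusts the flows when production departs from the plan. The adjusted flows are always feasible, and firms anticipate the rule exactly. An enlargement is unavoidable: with fixed flows, the loss is unbounded for every payoff function (Proposition \ref{prop:fail}).

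Our second contribution is the exact value of the design problem (Section \ref{sec:char}). For any convex network, any convex costs, and any regular demands (essentially, those with concave revenue), an equilibrium exists and every equilibrium meets the efficiency bound of an isolated market (Theorem \ref{thm:main}). On no network can any design guarantee more (Theorem \ref{thm:opt}). For linear demands, the optimal guarantee is therefore $2/3$. It does not rely on markets being able to act as large net suppliers (Theorem \ref{thm:floor}).

Our third contribution is a finer description of the equilibria. On networks with symmetric limits, the guarantee comes with a nonnegative merchandising surplus. For linear demands, the equilibria are the optimizers of a convex program, and they are nearly efficient unless some firm is too large for the network to replace (Theorem \ref{thm:linear}). Neither qualification can be dropped (Proposition \ref{prop:nec}).

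\subsection*{Related literature.}

The closest work is \cite{CBW}, together with its precursor \cite{BCLW} and the efficiency analysis in \cite{XCBW}. Como et al.\ \cite{Como} extend the existence and potential-game results to firms serving several markets, and relate price differences to congestion. Pang et al.\ \cite{Pang} obtain guarantees of $2/3$ and $3/4$ for open and discriminatory access platforms. There, firms choose where to sell and transport is unconstrained. Lin and Bitar \cite{LB} bound the loss under supply function bidding with inelastic demand, in terms of market shares and import capacities. To our knowledge, no earlier market maker for Cournot competition has a positive guarantee that holds across all constrained networks.

Several of our ingredients have precedents. That spare transmission capacity can discipline firms is due to Borenstein, Bushnell, and Stoft \cite{BBS}; see also \cite{DZP}. Models in which firms take transmission prices as given \cite{MHP,YAO} also flatten residual demand, but the flows that would follow a deviation need not be feasible. Participation factors are standard in power system operation \cite{WW}, and quadratic penalties for forecast errors are standard in Nash implementation \cite{Hurwicz}. Our markups have the form that forward contracts produce in \cite{AV}. The worst case of an isolated market and the linearization of costs come from \cite{JT,Corchon,TX}. Our main conclusion parallels Roughgarden's theorem that the price of anarchy of selfish routing is independent of the topology \cite{Rough}, except that here the independence must be obtained by design.

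\section{Model}
\label{sec:model}

We follow \cite{CBW}, but allow nonlinear demands. There are finite sets of markets $\M$ and firms $\F$. Each firm supplies one market, and $\F(m)$ denotes the firms in market $m$. Firm $f$ produces $q_f\ge0$ at cost $c_f(q_f)$, where $c_f$ is convex, nondecreasing, and continuously differentiable, with $c_f(0)=0$.

The market maker delivers a net amount $r_m$ to market $m$. The \emph{network} is a compact convex set $\Pc\subseteq\{r\in\R^{\M}:\sum_m r_m=0\}$ of feasible deliveries, with $0\in\Pc$. This covers capacitated flow networks and linearized power flow with line limits. Write
\[
Q_m:=\sum_{f\in\F(m)}q_f,\qquad d_m:=Q_m+r_m .
\]
The price in market $m$ is $p_m(d_m)$. As in \cite{CBW}, the net demand $d_m$ may be negative, which represents price-taking local supply. We return to this point in Section \ref{sec:floor}.

We assume that each $p_m:\R\to\R$ is \emph{regular}: it is twice continuously differentiable, $p_m'<0$, $p_m(D_m)=0$ for some $D_m>0$, and the revenue $d\,p_m(d)$ is concave on $[0,\infty)$. Linear demands $p_m(d)=\alpha_m-\beta_m d$ with $\alpha_m,\beta_m>0$ are regular.

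Let $U_m(d):=\int_0^d p_m$, and let $\CS_m(d):=U_m(d)-d\,p_m(d)\ge0$ be the consumer surplus. The social welfare and its optimum are
\[
W(q,r):=\sum_m U_m(d_m)-\sum_f c_f(q_f),\qquad W^*:=\max_{q\ge0,\ r\in\Pc}W(q,r).
\]
A maximizer is called \emph{efficient}. The \emph{merchandising surplus} is $\sum_m r_m\,p_m(d_m)$.

\textbf{Designs and equilibria:} A \emph{design} consists of an action set $X$ for the market maker, a dispatch rule $R:X\times\R_+^{\F}\to\Pc$, and a payoff $\Pi(x,q)$. It is \emph{cost-oblivious} if none of these depends on the cost functions. The market maker and the firms move simultaneously, and firm $f\in\F(m)$ earns
\[
q_f\,p_m\big(Q_m+R_m(x,q)\big)-c_f(q_f).
\]
An \emph{equilibrium} is a pure Nash equilibrium $(x,q)$, and its \emph{outcome} is $(q,R(x,q))$. The games in \cite{CBW} have $X=\Pc$ and $R(x,q)=x$. When $X$ is a single point, we obtain the sequential games in which the market maker clears the market after seeing $q$.

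\textbf{The isolated benchmark:} For a regular demand $p$, let $S(\gamma):=\sup_{d}[U(d)-\gamma d]$ be the surplus available at marginal cost $\gamma$. Writing $\sigma=-p'(d)$, define
\begin{equation}
\rho(p):=\inf\left\{\frac{\CS(d)+\sigma y^2}{S(p(d)-\sigma y)}\ :\ 0<y\le d,\ \ p(d)-\sigma y\ge0\right\}.
\label{eq:rho}
\end{equation}
The ratio is the efficiency of a market in which one low-cost firm sells $y$ and a competitive fringe sells the rest. Our theorems, applied with $\Pc=\{0\}$, confirm that $\rho(p)$ is the worst-case efficiency of an isolated Cournot market with demand $p$.

We have $\rho(p)<1$ because $S(p(d)-\sigma y)\ge\CS(d)+\sigma yd$. We have $\rho(p)>0$ because $|p'|$ is bounded above and away from zero on $[0,D]$, so that both terms of the ratio are of order $d^2$. For linear demand, the ratio equals $(d^2+2y^2)/(d+y)^2$. Its minimum is at $y=d/2$, and so $\rho(p)=2/3$.

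\section{Market Maker Design}
\label{sec:design}

\subsection{Why the standard designs fail}

We begin with two markets joined by a line of capacity one in each direction. Fix $\eta\in(0,\frac12]$, and let $p_1(d)=1-d/\eta$ and $p_2(d)=1-\eta d$. All firms are in market 1, which is small and depends on exports.

\begin{proposition}
\label{prop:fail}
\begin{enumerate}[(a)]
\item Suppose there is one firm, with zero cost. In any design whose dispatch does not depend on $q$, every equilibrium has $W\le3\eta W^*$.
\item Suppose there are two firms, with marginal costs $0$ and $1-2\eta$. If the market maker observes $q$ and then maximizes welfare, some equilibrium has $W\le6\eta W^*$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:examples}. Part (a) holds for every payoff $\Pi$, including payoffs tailored to the costs. Part (b) adapts a kinked-demand example from \cite{TX}.

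In (a), the firm faces its steep local demand although the network could absorb far more. In (b), the expensive firm fills the line, so the cheap firm cannot expand without depressing the price. A good design must therefore let flows respond to output, and must leave room for them to do so.

\subsection{Plans, reserves, and replacement}

Let $I_m:=\max_{r\in\Pc}r_m$ and $E_m:=\max_{r\in\Pc}(-r_m)$ be the import and export capabilities of market $m$. Fix $v^m,u^m\in\Pc$ with $v^m_m=I_m$ and $u^m_m=-E_m$.

The design has a reserve fraction $\ve\in(0,1)$ and caps $K_m\ge E_m$, with $K_m=0$ if $E_m=0$. The default choice is $K_m=E_m$. For $s\in\R$ and $f\in\F(m)$, define
\begin{equation}
h_m(s):=\min\{I_m-s,\ K_m\},\qquad y_f(q,s):=\big(q_f-h_m(s)\big)^+,\qquad Y_m(q,s):=\sum_{f\in\F(m)}y_f(q,s).
\label{eq:h}
\end{equation}
When market $m$ receives $s$, the \emph{headroom} $h_m(s)$ is the amount of local output that the market maker stands ready to replace. The \emph{excess} $y_f$ is the part of firm $f$'s output that it will not replace. The cap binds for $s\le\tau_m:=I_m-K_m$.

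\textbf{Actions:} The market maker announces a plan $(\hat q,\hat r)\in\R_+^{\F}\times\Pc_\ve$, where $\Pc_\ve:=(1-\ve)\Pc$.

\textbf{Dispatch:} For $f\in\F(m)$, write $h=h_m(\hat r_m)\ge0$. The \emph{participation factor} of $f$ is $a_f:=h/\max\{h,\hat q_f\}$ if $h>0$, and $a_f:=0$ otherwise. The dispatch aims to offset the fraction $a_f$ of any deviation by $f$. If $a_f=0$, put $(w_f,z^f):=(0,\hat r)$. Otherwise, put
\[
(w_f,z^f):=
\begin{cases}
\big(a_f(\hat q_f-q_f)/(I_m-\hat r_m),\ v^m\big), & q_f\le\hat q_f,\\[2pt]
\big(a_f(q_f-\hat q_f)/(E_m+\hat r_m),\ u^m\big), & q_f>\hat q_f.
\end{cases}
\]
The denominators are positive. Indeed, $I_m-\hat r_m\ge h>0$, and $h>0$ forces $E_m>0$, whence $E_m+\hat r_m\ge\ve E_m>0$. The flows are
\begin{equation}
R(\hat q,\hat r,q):=\hat r+\frac{\sum_f w_f\,(z^f-\hat r)}{\max\{1,\sum_f w_f\}} .
\label{eq:R}
\end{equation}
This is a convex combination of points of $\Pc$, so it is feasible for every $q$. It equals $\hat r$ when $q=\hat q$.

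\textbf{Payoff:} The market maker maximizes $\Pi:=\sum_m V_m(q,\hat r_m)-\|\hat q-q\|^2$, where
\begin{equation}
V_m(q,r_m):=\int_0^{r_m}\Big[p_m(Q_m+s)+\mathbf 1\{s>\tau_m\}\,p_m'(Q_m+s)\,Y_m(q,s)\Big]\,ds .
\label{eq:V}
\end{equation}
The first term in the integrand is the marginal welfare of a delivery. The second is a charge for using up headroom in a market where some firm already exceeds it.

We denote the resulting game by $\G$. The design is cost-oblivious, and firms receive no payment other than the local price.

\section{Characterizing the Nash Equilibria}
\label{sec:char}

\subsection{Existence and efficiency}

Our main result shows that $\G$ inherits the efficiency guarantee of its markets taken one at a time.

\begin{theorem}
\label{thm:main}
Let $\rho:=\min_m\rho(p_m)$ and $0<\ve\le1-\rho$. For every network and all cost functions:
\begin{enumerate}[(a)]
\item $\G$ has an equilibrium.
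\item Every equilibrium has $W\ge\rho\,W^*$.
\item If $K_m\le I_m$ for all $m$, the merchandising surplus is nonnegative at every equilibrium.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pfmain}. Part (c) applies to the default caps whenever $\Pc=-\Pc$, and in particular to power networks with symmetric line limits.

The idea is as follows. Under \eqref{eq:R}, a firm's markup is $|p_m'|\,y_f$ instead of $|p_m'|\,q_f$. The excesses in a market sum to at most its local demand, however much it exports. Each market thus behaves like an isolated one, and shadow prices for the network let us add up the local bounds. The reserve scales down only the network's own contribution to welfare, by the factor $1-\ve\ge\rho$, so it does not weaken the guarantee.

No design does better, whatever the network.

\begin{theorem}
\label{thm:opt}
Fix a network $\Pc$, a regular demand $p$, and $\delta>0$. There are $L>0$ and firms with linear costs such that, when every market has demand $p(d/L)$, every equilibrium of every design has $W\le(\rho(p)+\delta)W^*$. This includes designs that depend on the costs.
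\end{theorem}

The proof is in Section \ref{sec:pfopt}. Since $\rho(p)$ is unchanged when quantities are rescaled, Theorems \ref{thm:main} and \ref{thm:opt} match. In the setting of \cite{CBW}, they give the following.

\begin{corollary}
On every network, the largest fraction of $W^*$ that can be guaranteed at equilibrium, over all linear demands and all sets of firms with convex costs, is exactly $2/3$. The game $\G$ attains it for any $\ve\in(0,\frac13]$.
\end{corollary}

\subsection{Linear demands}

For linear demands, define the penalized welfare
\[
\Psi(q,r):=W(q,r)-\sum_m\frac{\beta_m}{2}\sum_{f\in\F(m)}\Big[\big(q_f-h_m(r_m)\big)^+\Big]^2 .
\]
It differs from $\sum_mV_m(q,r_m)$ by a term that does not depend on $r$. Setting $h_m\equiv0$ would give the potential that \cite{CBW} obtain for a welfare-maximizing market maker.

\begin{theorem}
\label{thm:linear}
Suppose the demands are linear.
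\begin{enumerate}[(a)]
\item $\Psi$ is concave, and the equilibrium outcomes of $\G$ are exactly its maximizers over $\R_+^{\F}\times\Pc_\ve$. All equilibria have the same prices and welfare. If the costs are strictly convex, the equilibrium is unique.
\item Suppose some efficient $(q^*,r^*)$ has $q_f^*\le h_m(r_m^*)$ for all $m$ and $f\in\F(m)$. Then every equilibrium has $W\ge(1-\ve)W^*$. If also $r^*\in\Pc_\ve$, then $W=W^*$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pflinear}. It also shows that a firm's marginal profit at the plan equals $\partial\Psi/\partial q_f$. Thus, if each plan copies the previous outputs and all players take projected gradient steps on their own payoffs, they carry out the projected supergradient method for $\Psi$. No firm has to report its cost.

The unbounded loss in \cite{CBW} arises in an example with linear costs and no binding network constraints. With two or more markets and large enough capacities, part (b) makes $\G$ exactly efficient in that example.

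Call $f\in\F(m)$ \emph{pivotal} at $(q,r)$ if $q_f>I_m-r_m$, that is, if the network cannot replace its output. The next result, proved in Section \ref{sec:examples}, shows that pivotal firms and one-way lines are real obstacles.

\begin{proposition}
\label{prop:nec}
\begin{enumerate}[(a)]
\item If a firm with linear cost is pivotal at an efficient allocation, that allocation is not an equilibrium outcome of any design.
\item For every $\delta>0$, there is an instance with two markets, linear demands, and a one-way line in which every equilibrium of every design has either a negative merchandising surplus or $W\le(\frac12+\delta)W^*$.
\end{enumerate}
\end{proposition}

If every market can export, the caps $K_m=I_m+E_m$ make the hypothesis of Theorem \ref{thm:linear}(b) precisely the absence of pivotal firms. Hence, for linear demands and costs, whenever some design supports an efficient allocation, $\G$ with these caps achieves at least $(1-\ve)W^*$.

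\textbf{An example:} The stylized California market of \cite{CBW} has $p_m(d)=1-d$, marginal costs $\frac12$ and $\frac14$, and a line of capacity $\frac12$. The reported welfare there is $0.324$ with a welfare-maximizing market maker and $0.339$ after optimizing the payoff parameters, against $W^*\approx0.531$. With the default caps and $\ve=\frac13$, the function $\Psi$ is maximized at $q=(\frac14,\frac34)$ and $r_1=-r_2=\frac14$. Both prices are $\frac12$, the merchandising surplus is zero, and $W=\frac7{16}=0.4375$.

\subsection{Markets with little local supply}
\label{sec:floor}

After a deviation, the rule \eqref{eq:R} may draw on the price-taking supply of other markets. The guarantee does not depend on such supply being plentiful.

\begin{theorem}
\label{thm:floor}
There is a constant $\Lambda$, determined by $\Pc$ and the restrictions of the $p_m$ to $[0,\infty)$, with the following property. If $\eta>0$ and $\eta\,p_m(-\eta)>\Lambda$ for all $m$, then some cost-oblivious design satisfies parts (a) and (b) of Theorem \ref{thm:main} and keeps $d_m\ge-\eta$ for all actions and all outputs.
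\end{theorem}

The design, given in Section \ref{sec:pffloor}, only rescales the planned flows. Demands given on $[0,\infty)$ can be extended to meet the hypothesis for any $\eta>0$. So an arbitrarily small and expensive emergency supply in each market is enough.

\section{Conclusion}

We have determined the best worst-case efficiency that a market maker can achieve in networked Cournot competition with local prices. It equals that of a single isolated market, on every network, and knowing the costs does not improve it. The unbounded losses of the standard designs come from how flows respond to output, and they disappear when the market maker reserves capacity and commits to replacing withheld production.

Our results concern pure equilibria of a complete-information game in which each firm serves one market. We leave open whether they extend to firms with plants in several markets, and whether a purely sequential rule, with no announced plan, can achieve a constant guarantee.

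\section{Proofs}
\label{sec:proofs}

When a single market is under discussion, we drop its index and write $\sigma=-p'(d)$. We use two facts repeatedly.

First, for $r\in[-E,I]$ we have $h(r)\ge0$ and $h(r)\ge-r$, since $I\ge0$ and $K\ge E$. If some excess is positive, it follows that
\begin{equation}
0<Y\le Q-h(r)\le Q+r=d .
\label{eq:Yd}
\end{equation}
Second,
\begin{equation}
2p'(d)+y\,p''(d)\le0\qquad\text{for }0\le y\le d .
\label{eq:reg}
\end{equation}
Indeed, the left side is affine in $y$, negative at $y=0$, and nonpositive at $y=d$ by concavity of revenue.

For $f\in\F(m)$, define the continuous function
\[
g_f(q,r):=p_m(d_m)+p_m'(d_m)\,y_f(q,r_m)-c_f'(q_f),
\]
and consider the condition
\begin{equation}
g_f(q,r)\le0,\quad\text{with equality if }q_f>0.
\label{eq:foc}
\end{equation}

\begin{lemma}
\label{lem:firm}
Suppose the plan is $(\hat q,\hat r)$ and all firms other than $f$ follow it. Then $\hat q_f$ is a best response for $f$ if and only if \eqref{eq:foc} holds at $(\hat q,\hat r)$.
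\end{lemma}

\begin{proof}
Write $a=a_f$, and let $\hat d$, $h$, and $y_f$ be evaluated at the plan. Note that $(1-a)\hat q_f=y_f$. Let $f$ produce $z\ge0$. All weights in \eqref{eq:R} other than $w_f$ vanish.

If $a=0$, the flows do not change. If $a>0$ and $z\le\hat q_f$, then $w_f\le a\hat q_f/h\le1$, and the delivery to the firm's market rises by $a(\hat q_f-z)$. If $a>0$ and $z>\hat q_f$, the delivery falls by $\min\{a(z-\hat q_f),\,E+\hat r\}$, where $E+\hat r>0$. In all cases, the resulting local demand $d(z)$ satisfies, for some $\delta_0>0$,
\begin{equation}
d(z)\ge\hat d+(1-a)(z-\hat q_f),\quad\text{with equality for }0\le z\le\hat q_f+\delta_0 .
\label{eq:dev}
\end{equation}
The firm's profit is therefore at most
\[
\bar\pi(z):=z\,p\big(\hat d+(1-a)(z-\hat q_f)\big)-c_f(z),
\]
with equality on $[0,\hat q_f+\delta_0]$.

The function $\bar\pi$ is concave. This is clear if $a=1$. If $a<1$, then $\hat q_f\ge h$, so $b:=\hat d-y_f\ge\hat r+h\ge0$. The argument of $p$ equals $\xi=b+(1-a)z$. The revenue term has second derivative $(1-a)[2p'(\xi)+(1-a)z\,p''(\xi)]$, which is nonpositive by \eqref{eq:reg}.

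Finally, $\bar\pi'(\hat q_f)=g_f(\hat q,\hat r)$. If \eqref{eq:foc} holds, then $\hat q_f$ maximizes $\bar\pi$, and hence the true profit. If it fails, a small deviation increases $\bar\pi$ within the range where $\bar\pi$ is the true profit.
\end{proof}

Let $T_m(s)$ be $\{0\}$, $[0,1]$, or $\{1\}$ according as $s<\tau_m$, $s=\tau_m$, or $s>\tau_m$. Let $N(q,r)$ be the box of vectors $\lambda$ of the form
\begin{equation}
\lambda_m=p_m(d_m)+t_m\,p_m'(d_m)\,Y_m(q,r_m),\qquad t_m\in T_m(r_m).
\label{eq:lambda}
\end{equation}

\begin{lemma}
\label{lem:mm}
The function $\sum_mV_m(q,r_m)$ is continuous in $(q,r)$ and concave in $r$ on $\Pc$. If $r$ maximizes it over $\Pc_\ve$, then some $\lambda\in N(q,r)$ satisfies
\begin{equation}
\lambda^\top(r'-r)\le0\qquad\text{for all }r'\in\Pc_\ve .
\label{eq:vi}
\end{equation}
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. For concavity, we show that the integrand in \eqref{eq:V} is nonincreasing on $[-E,I]$. It decreases for $s<\tau$, and any jump at $\tau$ is downward. For $s>\tau$, it is continuous and piecewise differentiable, with derivative $(1+k)p'+Yp''$, where $k$ is the number of positive excesses. If $k=0$, this equals $p'<0$. If $k\ge1$, it is at most $2p'+Yp''$, which is nonpositive by \eqref{eq:Yd} and \eqref{eq:reg}.

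The one-sided derivatives of $V_m$ at $r_m$ are the extreme values of $\lambda_m$ in \eqref{eq:lambda}, and the right derivative is the smaller. So the derivative of $\sum_mV_m$ in a direction $\Delta$ is $\min_{\lambda\in N(q,r)}\lambda^\top\Delta$. Optimality gives
\[
\max_{r'\in\Pc_\ve}\ \min_{\lambda\in N(q,r)}\lambda^\top(r'-r)\le0 .
\]
Both sets are compact and convex, so the minimax theorem yields \eqref{eq:vi}.
\end{proof}

Any best response of the market maker has $\hat q=q$. By Lemma \ref{lem:firm}, the equilibrium outcomes of $\G$ are therefore exactly the pairs $(q,r)$ such that \eqref{eq:foc} holds for all $f$ and $r$ maximizes $\sum_mV_m(q,\cdot)$ over $\Pc_\ve$.

\subsection{Proof of Theorem \ref{thm:main}.}
\label{sec:pfmain}

\paragraph{Existence.} Fix $\bar q>\max_m(D_m+E_m)$. On $[0,\bar q]^{\F}\times\Pc_\ve$, consider the correspondence
\[
(q,r)\ \mapsto\ \Big(\operatorname*{arg\,max}_{q'\in[0,\bar q]^{\F}}\ \sum_fg_f(q,r)\,q_f'\Big)\times\Big(\operatorname*{arg\,max}_{r'\in\Pc_\ve}\ \sum_mV_m(q,r_m')\Big).
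\]
By Lemma \ref{lem:mm}, it has a closed graph and nonempty convex values. Kakutani's theorem gives a fixed point $(q,r)$. If $q_f=\bar q$ for some $f\in\F(m)$, then $d_m>D_m$, so $g_f<0$ and the fixed-point property forces $q_f=0$, a contradiction. Hence every $q_f<\bar q$, and \eqref{eq:foc} holds. This proves (a).

\paragraph{Splitting welfare across markets.} Let $(q,r)$ be an equilibrium outcome and $(q^*,r^*)$ an efficient allocation, with demands $d^*$. Take $\lambda$ from Lemma \ref{lem:mm}. Choosing $r'=0$ and $r'=(1-\ve)r^*$ in \eqref{eq:vi} gives
\begin{equation}
\lambda^\top r\ge0,\qquad \lambda^\top r^*\le\frac{\lambda^\top r}{1-\ve}.
\label{eq:rent}
\end{equation}
For $f\in\F(m)$, put $\gamma_f:=p_m(d_m)+p_m'(d_m)\,y_f$. By \eqref{eq:foc} and convexity,
\[
c_f(z)\ge c_f(q_f)+\gamma_f(z-q_f)\qquad\text{for all }z\ge0 .
\]
Taking $z=0$ shows that $G:=\sum_f[\gamma_fq_f-c_f(q_f)]\ge0$. Define
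\[
B_m:=U_m(d_m)-\sum_{f\in\F(m)}\gamma_fq_f-\lambda_mr_m,\qquad
B_m^*:=U_m(d_m^*)-\sum_{f\in\F(m)}\gamma_fq_f^*-\lambda_mr_m^* .
\]
Taking $z=q_f^*$, we obtain
\begin{equation}
W(q,r)=\sum_mB_m+G+\lambda^\top r,\qquad W^*\le\sum_mB_m^*+G+\lambda^\top r^* .
\label{eq:split}
\end{equation}

\paragraph{The bound in one market.} We claim that $B_m\ge\rho B_m^*$. Fix the market, and let $y$ be its largest excess, with $y=0$ if it has no firms. Write $h=h(r)$ and $\lambda=p(d)-t\sigma Y$. Since $y_fq_f=y_f(y_f+h)$,
\begin{equation}
B=\CS(d)+\sigma\sum_fy_f^2+\sigma Y(h+tr)\ \ge\ \CS(d)+\sigma y^2+Z,\qquad Z:=\sigma Y(h+tr).
\label{eq:B}
\end{equation}
Since $\gamma_f\ge p(d)-\sigma y$ and $\sum_fq_f^*=d^*-r^*$,
\begin{equation}
B^*\le U(d^*)-\big(p(d)-\sigma y\big)d^*+\sigma(tY-y)r^*\ \le\ S\big(p(d)-\sigma y\big)+\sigma(tY-y)r^* .
\label{eq:Bstar}
\end{equation}
The headroom is chosen so that
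\begin{equation}
(tY-y)\,s\le Y(h+tr)\qquad\text{for all }s\in[-E,I].
\label{eq:key}
\end{equation}
To verify this, consider three cases.
\begin{itemize}
\item If $r\le\tau$ and $t=0$, then $h=K$, and $-ys\le yE\le YK$.
\item If $r\ge\tau$ and $t=1$, then $h+r=I$, and $(Y-y)s\le YI$.
\item If $r=\tau$, both cases above apply. Both sides of \eqref{eq:key} are affine in $t$, so it holds for all $t\in[0,1]$.
\end{itemize}
Taking $s=0$ and $s=r^*$ in \eqref{eq:key} gives $Z\ge0$ and $B^*\le S(p(d)-\sigma y)+Z$.

It remains to show that
\begin{equation}
\CS(d)+\sigma y^2\ge\rho\,S\big(p(d)-\sigma y\big).
\label{eq:iso}
\end{equation}
If $y=0$, this holds because $S(p(d))=\CS(d)\ge0$. If $y>0$, then $y\le d$ by \eqref{eq:Yd}. The firm with excess $y$ has positive output, so $p(d)-\sigma y=c_f'(q_f)\ge0$. Thus $(d,y)$ is admissible in \eqref{eq:rho}, which gives \eqref{eq:iso}. Combining \eqref{eq:B} and \eqref{eq:iso} with $Z\ge\rho Z$ proves the claim.

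\paragraph{Adding up.} We have $G\ge\rho G$. By \eqref{eq:rent} and $\rho\le1-\ve$, we also have $\lambda^\top r\ge\rho\,\lambda^\top r^*$. Comparing the two expressions in \eqref{eq:split} term by term proves (b).

For (c), \eqref{eq:lambda} gives
\[
\sum_mr_m\,p_m(d_m)=\lambda^\top r+\sum_mt_m\,|p_m'(d_m)|\,Y_m\,r_m .
\]
The first term is nonnegative by \eqref{eq:rent}. In the second, $t_m>0$ only if $r_m\ge\tau_m$, and $\tau_m\ge0$ by hypothesis. \qed

\subsection{Proof of Theorem \ref{thm:opt}.}
\label{sec:pfopt}

Choose an admissible pair $(d,y)$ in \eqref{eq:rho} whose ratio is less than $\rho(p)+\delta$. By continuity, we may take $y<d$. In each market, place one firm with marginal cost $C_1:=p(d)-\sigma y$ and $n$ firms with marginal cost $C_2:=p(d)-\sigma(d-y)/n$. Take $n$ so large that $C_1<C_2$ and
\[
W_0:=\CS(d)+\sigma y^2+\frac{\sigma(d-y)^2}{n}<(\rho(p)+\delta)\,S(C_1).
\]

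We first show that any Cournot equilibrium of one such market, in isolation and with demand $p$, has welfare $W_0$. If its total output is $x$, the first-order conditions read $|p'(x)|\,q_f=(p(x)-C_f)^+$. Since $p(0)>C_1$, we have $x>0$, and hence $p(x)>C_1$. Summing over firms gives
\[
\phi(x):=p(x)+xp'(x)-C_1+n\big(p(x)-C_2\big)^+=0 .
\]
The function $\phi$ is nonincreasing on $[0,\infty)$ and vanishes at $d$. It is strictly decreasing near $d$, because $p(d)>C_2$. So $x=d$, the outputs are $y$ and $(d-y)/n$, and the welfare is $W_0$.

Now give each market the demand $p(\cdot/L)$, and measure quantities and welfare in units of $L$. This yields the instance with demand $p$, the same marginal costs, and network $\Pc/L$. Its optimal welfare is at least $|\M|\,S(C_1)$.

Suppose the theorem fails for every $L$. Then each $L$ has a design with an equilibrium whose welfare exceeds $(\rho(p)+\delta)|\M|\,S(C_1)$. A firm with positive output earns a nonnegative profit, and so faces a nonnegative price. The equilibrium outputs are therefore bounded as $L\to\infty$, and they converge along a subsequence. All flows lie in $\Pc/L$, both at equilibrium and after any deviation, so they tend to zero. Passing to the limit in the firms' equilibrium inequalities, we obtain a Cournot equilibrium in each isolated market. The welfare thus tends to $|\M|\,W_0$, a contradiction. \qed

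\subsection{Proof of Theorem \ref{thm:linear}.}
\label{sec:pflinear}

Each excess $y_f=\max\{0,\ q_f+r_m-I_m,\ q_f-K_m\}$ is nonnegative and convex in $(q,r)$. So $y_f^2$ is convex and $\Psi$ is concave. The derivative of $\Psi$ at $(q,r)$ in a direction $(\Delta q,\Delta r)$ is
\[
\sum_fg_f(q,r)\,\Delta q_f+\min_{\lambda\in N(q,r)}\lambda^\top\Delta r .
\]
The feasible set is a product. Hence $(q,r)$ maximizes $\Psi$ if and only if each of the two terms is nonpositive in all feasible directions. For the first term, this is \eqref{eq:foc}. For the second, by Lemma \ref{lem:mm} and its proof, it says that $r$ maximizes $\sum_mV_m(q,\cdot)$. These are the equilibrium conditions.

Along the segment between two maximizers, $\Psi$ is constant, so each of its concave summands is affine. Since $U_m$ is strictly concave, the maximizers have the same $d_m$. Since $y\mapsto y^2$ is increasing and strictly convex on $[0,\infty)$, they have the same $y_f$. Their prices and welfare therefore agree. With strictly convex costs they also have the same $q$, and hence the same $r$. This proves (a).

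For (b), $h_m$ is concave with $h_m(0)\ge0$, so $(1-\ve)q_f^*\le h_m((1-\ve)r_m^*)$. The penalty thus vanishes at $(1-\ve)(q^*,r^*)$. Since $W$ is concave and $W(0,0)=0$, any equilibrium outcome satisfies
\[
W(q,r)\ge\Psi(q,r)\ge\Psi\big((1-\ve)(q^*,r^*)\big)=W\big((1-\ve)(q^*,r^*)\big)\ge(1-\ve)W^* .
\]
If $r^*\in\Pc_\ve$, we compare with $(q^*,r^*)$ itself. \qed

\subsection{Proof of Theorem \ref{thm:floor}.}
\label{sec:pffloor}

\paragraph{The design.} Keep the same plans and $0<\ve\le1-\rho$, but use the headroom $h_m(s):=(-s)^+$. Define $y_f$, $a_f$, and $g_f$ from it as before. We still have $h\ge0$ and $h\ge-r$, so \eqref{eq:Yd} holds. Let $y^m$ be the largest excess in market $m$, and put
\[
\lambda_m(q,r):=p_m(d_m)+p_m'(d_m)\,y^m .
\]
The dispatch is $\theta\hat r$, where $\theta$ is the point nearest to
\[
\theta^\circ:=1+\sum_{m:\,\hat r_m<0}\ \sum_{f\in\F(m)}\frac{q_f-\hat q_f}{\max\{-\hat r_m,\ \hat q_f\}}
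\]
in the interval
\[
J:=\{\theta\in[0,(1-\ve)^{-1}]\ :\ Q_m+\theta\hat r_m\ge-\eta\ \text{ for all }m\}.
\]
This interval contains $0$. So the dispatch is well defined, lies in $\Pc$, and keeps $d_m\ge-\eta$. The payoff is
\[
\Pi:=-\|\hat q-q\|^2-\big\|\hat r-\operatorname{proj}_{\Pc_\ve}\big(\hat r+\lambda(q,\hat r)\big)\big\|^2 .
\]
By Brouwer's theorem, its maximum is zero for each $q$. The best responses are therefore the plans $(q,r)$ that satisfy \eqref{eq:vi} with $\lambda=\lambda(q,r)$.

\paragraph{The floor does not bind at the plan.} Define
\[
\Lambda:=\sum_m\max\big\{(p_m(d)+y\,p_m'(d))\,s\ :\ 0\le y\le d\le D_m+E_m+I_m,\ -E_m\le s\le I_m\big\}.
\]
Suppose that $(q,r)$ satisfies \eqref{eq:vi} and that $Q_m\le D_m+E_m$ for all $m$. We claim that $d_m>-\eta$ for all $m$.

The markets with $d_m\ge0$ contribute at most $\Lambda$ to $\lambda^\top r$. A market with $d_m<0$ has $y^m=0$, $\lambda_m>0$, and $r_m\le d_m<0$, so its contribution is negative. If $d_m\le-\eta$, that contribution is at most $-\eta\,p_m(-\eta)<-\Lambda$. This contradicts $\lambda^\top r\ge0$ and proves the claim.

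\paragraph{Firms.} Take a plan with all $\hat d_m>-\eta$, and let one firm $f\in\F(m)$ deviate to $z$. If $\hat r_m\ge0$, then $a_f=0$ and $\theta=\theta^\circ=1$. Otherwise, scaling by $\theta^\circ$ would change the delivery to $m$ by exactly $-a_f(z-\hat q_f)$.

For $z\le\hat q_f$, we have $\theta^\circ\in[0,1]$. Under $\theta^\circ$, the demand in another market $k$ lies between $Q_k$ and $\hat d_k$, and the demand in $m$ is at least $\hat d_m-y_f\ge\min\{\hat d_m,0\}$. So $\theta=\theta^\circ$. For $z>\hat q_f$, we have $\theta\le\theta^\circ$, with equality when $z$ is close to $\hat q_f$. Thus \eqref{eq:dev} holds, and the proof of Lemma \ref{lem:firm} applies unchanged.

\paragraph{Existence and efficiency.} Apply Kakutani's theorem as in Section \ref{sec:pfmain}, with $\lambda(q,r)^\top r'$ in place of $\sum_mV_m(q,r_m')$. This gives $(q,r)$ satisfying \eqref{eq:foc} and \eqref{eq:vi}. By \eqref{eq:foc}, any market with positive output has a nonnegative price, so $Q_m\le D_m+E_m$. The two preceding steps show that $(q,r)$ is an equilibrium outcome.

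Conversely, at any equilibrium the profits are nonnegative, so again $Q_m\le D_m+E_m$. Hence the floor does not bind, the outcome equals the plan, and \eqref{eq:foc} and \eqref{eq:vi} hold. These give \eqref{eq:rent} and \eqref{eq:split}. In each market, with $y=y^m$ and $\lambda=p(d)-\sigma y\le\gamma_f$,
\[
B=\CS(d)+\sigma\sum_fy_fq_f+\sigma yr\ \ge\ \CS(d)+\sigma y(y+h+r)\ \ge\ \CS(d)+\sigma y^2,
\]
and $B^*\le U(d^*)-\lambda d^*\le S(p(d)-\sigma y)$. Now \eqref{eq:iso} gives $B\ge\rho B^*$, and we add up as before. \qed

\section{Analyzing the Two-Market Examples}
\label{sec:examples}

In the two-market instances below, $x=r_2=-r_1$ denotes the flow from market 1 to market 2.

\subsection{Proof of Proposition \ref{prop:fail}.}

Let the zero-cost firm produce one unit and export it. This shows that $W^*\ge1-\eta/2\ge\frac12$.

For (a), the firm's best response to the flow $x$ is $q=(\eta+x)^+/2$, and
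\[
W=q-\frac{d_1^2}{2\eta}-\frac{\eta x^2}{2}.
\]
If $q=0$, then $W\le0$. Otherwise, $d_1=q-x=\eta-q$, and so $W\le\eta-d_1-d_1^2/(2\eta)\le3\eta/2\le3\eta W^*$.

For (b), the market maker equalizes prices until the line is full, which happens at total output $Q_0=1+\eta^2$. The price in market 1 is $1-\eta Q/(1+\eta^2)$ for $Q\le Q_0$, and $1-(Q-1)/\eta$ for $Q\ge Q_0$. This is concave and decreasing in $Q$, so each firm's profit is concave in its own output. A profile with total $Q_0$ is therefore an equilibrium if, for both firms,
\[
\frac{\eta\,q_f}{1+\eta^2}\le1-\eta-C_f\le\frac{q_f}{\eta},
\]
where $C_1=0$ and $C_2=1-2\eta$. These inequalities hold for $q_1=\eta$ and $q_2=1-\eta+\eta^2$. Since $U_m(d)\le d$, the welfare is at most $Q_0-C_2q_2=\eta+2\eta q_2\le3\eta\le6\eta W^*$. \qed

\subsection{Proof of Proposition \ref{prop:nec}.}

Part (a) holds on any network. Let $f\in\F(m)$ be pivotal at the efficient allocation $(q^*,r^*)$. Then $q_f^*>0$, so efficiency makes the price equal to the firm's marginal cost, and its profit is zero. Suppose it produces $z$ instead, where $0<z<q_f^*-(I_m-r_m^*)$. Under any feasible dispatch, the local demand is at most $d_m^*-q_f^*+z+I_m-r_m^*<d_m^*$. The price rises, and the firm earns a positive profit.

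For (b), fix $\eta\in(0,\frac14)$. Let $p_1(d)=1-d$ and $p_2(d)=\eta-\eta^3d$, and let $x\in[0,b]$ with $b=1/(4\eta)-1$. There is one firm, in market 1, with zero cost. Market 1 cannot import, so the firm secures a profit of at least $\frac14$ by producing $\frac12$.

Consider an equilibrium whose merchandising surplus $x(p_2-p_1)$ is nonnegative. Its profit is at least $\frac14$, so $p_1>0$ and $q\le1+b$. If $x>0$, then $p_1\le p_2<\eta$, and the profit is less than $\eta(1+b)=\frac14$, which is impossible. So $x=0$. Then $q(1-q)\ge\frac14$ forces $q=\frac12$ and $W=\frac38$. On the other hand, $W^*\ge U_1(1)+U_2(b)$, which tends to $\frac34$ as $\eta\to0$. \qed

\end{document}
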